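\documentclass[reqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
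\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title{Almost All Ehrhart Coefficients of the Birkhoff Polytope Are Positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck and Pixton studied the Ehrhart polynomial $H_n(t)$ of the Birkhoff polytope through constant terms, and Liu and Zhang recently proved real-rootedness and gamma-positivity for the numerator of one summand of their formula. For $H_n(t)$ itself, Stanley conjectured that all $(n-1)^2+1$ coefficients are positive. Liu and Tang confirmed this for any fixed number of leading coefficients when $n$ is large. We prove it for all but $o(n^2)$ of the coefficients. More precisely, for fixed $\eps>0$ and large $n$ we obtain:
(i) an upper bound for $H_n(t)$ on every circle $|t|=\lambda n$ with $\eps\le\lambda\le1/\eps$, sharp up to a constant factor at the positive axis;
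(ii) the asymptotic value of $H_n(t)$ at non-integer points near the positive axis;
(iii) an asymptotic formula for the coefficient of $t^k$, and its positivity, whenever $\eps n^2\le k\le(1-\eps)n^2$.
The main tool is an integral formula for $H_n(t)$ that holds for every complex $t$. Its domain of integration is defined by Green functions of a polynomial lemniscate, and its integrand is controlled by an area inequality for univalent functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and preliminaries}

Let $n\ge2$, and let $B_n$ be the Birkhoff polytope of doubly stochastic $n\times n$ matrices. The lattice points of $tB_n$ are the $n\times n$ nonnegative integer matrices whose $2n$ line sums all equal $t$. Their number $H_n(t)$ is a polynomial in $t$ of degree $d=(n-1)^2$ \cite{Stanley73}. We write
\[
H_n(t)=\sum_{k=0}^{d}c_{n,k}t^k .
\]
For an integer $t\ge0$, expanding geometric series in $b_j/a_i$ gives
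\begin{equation}\label{eq:ct}
H_n(t)=\CT_{a,b}\,F_t(a,b),\qquad
F_t(a,b)=\frac{(a_1\cdots a_n)^t}{(b_1\cdots b_n)^t}\prod_{i,j=1}^n\frac1{1-b_j/a_i}.
\end{equation}
Beck and Pixton \cite{BP} split this constant term into a finite sum and computed $H_n$ for $n\le9$. Xin and Zhang \cite{XZ} related one summand to the Morris identity. Liu and Zhang \cite{LZ} then showed that the numerator of the generating function of that summand is real-rooted and gamma-positive. For the complete sum, the basic positivity question is the following conjecture; see Liu's survey \cite{Liu}.

\begin{conjecture}[Stanley]\label{conj}
For all $n$ and all $0\le k\le d$, we have $c_{n,k}>0$.
\end{conjecture}

The polynomials in \cite{BP} confirm the conjecture for $n\le9$. Jiang, Xin, Zhang and Zhong \cite{JXZZ} have since computed the Ehrhart series through $n=14$. De Loera, Liu and Yoshida \cite{DLY} gave an exact formula for each coefficient, but its terms have both signs. For growing $n$, the strongest result that we know in the literature is due to Liu and Tang \cite{LT}. They proved that $c_{n,d-j}/c_{n,d}\sim n^{3j}/(2^jj!)$ for each fixed $j$, so that any fixed number of leading coefficients are eventually positive.

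To describe the size of $H_n$, set
\[
g(\lambda)=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda,\qquad A=A(\lambda)=\lambda(1+\lambda),
\]
and
\begin{equation}\label{eq:M}
M_n(\lambda)=\frac{1}{(2\pi A)^{n-1/2}\,n^{n-1}}\exp\Bigl(n^2g(\lambda)+\frac13-\frac1{6A}\Bigr).
\end{equation}
With principal branches, $M_n$ is holomorphic and nonzero for $\Re\lambda>0$. Throughout the paper, $K$ is a compact interval in $(0,\infty)$. We use the following special case of a theorem of Canfield and McKay.

\begin{theorem}[{\cite[Theorem~1]{CM}}]\label{thm:CM}
If $t$ runs through integers with $t/n\in K$, then $H_n(t)=(1+o(1))M_n(t/n)$ uniformly as $n\to\infty$.
\end{theorem}

This theorem alone does not determine the sign of $c_{n,k}$. When $k/n^2$ stays away from $0$ and $1$, that coefficient is governed by \emph{complex} values of $t$ with modulus of order $n$. The values at integers cannot detect a large multiple of $\sin\pi t$. Moreover, \eqref{eq:ct} has no meaning for non-integer $t$, because $F_t$ is then multivalued on the torus of integration.

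\subsection{Main results}

Our first result bounds $H_n$ on whole circles.

\begin{theorem}\label{thm:circle}
There are constants $c,C>0$, depending only on $K$, such that for all large $n$, all $\lambda\in K$ and all $|\phi|\le\pi$,
\[
\bigl|H_n(\lambda ne^{\ii\phi})\bigr|\le C\,M_n(\lambda)\,e^{-cn^2\phi^2}.
\]
\end{theorem}

Our second result carries Theorem~\ref{thm:CM} from the integers into the complex plane.

\begin{theorem}\label{thm:local}
Uniformly for $\lambda\in K$ and for $z$ in a compact subset of $\CC$,
\[
H_n(\lambda n+z)=(1+o(1))\,M_n(\lambda+z/n)\qquad(n\to\infty).
\]
\end{theorem}

The function $\lambda g'(\lambda)=\lambda\log(1+1/\lambda)$ increases from $0$ to $1$ on $(0,\infty)$. Its derivative with respect to $\log\lambda$ is
\begin{equation}\label{eq:v}
v(\lambda)=\lambda\log(1+1/\lambda)-\frac{\lambda}{1+\lambda}>0 .
\end{equation}
Our third and principal result is the following.

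\begin{theorem}\label{thm:main}
Fix $0<\eps<1/2$. For $\eps n^2\le k\le(1-\eps)n^2$, define $\lambda>0$ by $\lambda\log(1+1/\lambda)=k/n^2$. Then, uniformly in $k$ as $n\to\infty$,
\begin{equation}\label{eq:main}
c_{n,k}=(1+o(1))\,\frac{M_n(\lambda)}{(\lambda n)^k\,n\sqrt{2\pi v(\lambda)}}
\exp\Bigl(-\frac{(1+2\lambda)^2}{2(1+\lambda)^2v(\lambda)}\Bigr).
\end{equation}
In particular, all these coefficients are positive once $n$ is large in terms of $\eps$. Consequently, the number of indices $0\le k\le d$ with $c_{n,k}\le0$ is $o(n^2)$.
\end{theorem}

Thus Conjecture~\ref{conj} holds for a proportion $1-o(1)$ of the coefficients. We do not prove the full conjecture. Theorem~\ref{thm:main} omits $o(n^2)$ coefficients at each end, and our proof gives no explicit rate.

The idea is to replace the torus in \eqref{eq:ct} by a different cycle. On this cycle all $2n$ variables lie in one simply connected domain, which is a sublevel set of $|\prod_i(1-s/a_i)|$. Hence $F_t$ is single-valued there for every $t$. The cycle is defined by asking that a matrix built from the Green function of the domain have prescribed line sums. These conditions reduce the estimate of $|F_t|$ to one inequality for each pair $(a_i,b_j)$.

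Several ingredients come from earlier work. Szenes and Vergne \cite{SV} represented Jeffrey--Kirwan residues by cycles cut out by one real equation for each variable. Lemma~\ref{lem:area} is a case of the area principle for non-overlapping domains, developed by Lebedev \cite{Lebedev}. The use of a normal family together with the estimates of \cite{CM} at integers follows Liu and Tang \cite{LT}, who work with $t$ of order $n^3$.

Section~\ref{sec:green} contains the function theory. Section~\ref{sec:integral} proves the integral formula, and Section~\ref{sec:estimates} estimates it. The three theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:by} records two by-products. Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on $K$ and may change between occurrences, and $n$ is large in terms of $K$.

\section{Lemniscates and Green functions}\label{sec:green}

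\subsection{An area inequality}

For $\lambda>0$, set
\[
\vt=g'(\lambda)=\log(1+1/\lambda),\qquad \gamma=\tfrac12\log(1+\lambda),\qquad \rho=e^{-\gamma},\qquad L_0=-4\log(1-\rho).
\]
For $x>0$, set $\ell(x)=-\log(1-e^{-2x})$ and $W(x)=\sqrt{\vt\,\ell(x)}$. Direct calculation gives
\begin{equation}\label{eq:relations}
g(\lambda)=2\gamma+\lambda\vt,\qquad \rho^2=1-e^{-\vt},\qquad \ell(\gamma)=W(\gamma)=\vt,\qquad W'(\gamma)=-1/\lambda .
\end{equation}

For $a=(a_1,\ldots,a_n)\in(\CC^*)^n$, define
\[
q(s)=\prod_{i=1}^n(1-s/a_i),\qquad \Omega=\Omega(a)=\{s\in\CC:|q(s)|<\rho^n\}.
\]
By the maximum principle, every component of $\Omega$ is simply connected and contains some $a_i$. For the same reason, the set $\Omega^*=\{|q|>\rho^n\}\cup\{\infty\}$ is connected. It contains $0$, since $q(0)=1$. Hence $\log s$ has a branch on each component of $\Omega$. A difference of logarithms of two points in one component is always taken with such a branch.

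Let $G(s,a_i)$ be the Green function, with pole $a_i$, of the component containing $a_i$. We extend it by zero outside that component. Comparing singularities and boundary values gives
\begin{equation}\label{eq:greensum}
\sum_{i=1}^nG(s,a_i)=\max\bigl\{0,\,-\log|q(s)|-n\gamma\bigr\}.
\end{equation}
The \emph{logarithmic area} of a set $D\subset\CC^*$ is the integral of $|s|^{-2}$ over $D$ with respect to Lebesgue measure.

\begin{lemma}\label{lem:area}
Let $D$ be a component of $\Omega$.
\begin{enumerate}
\item The logarithmic area of $D$ is at most $\pi\vt$.
\item If $s,s'\in D$, then $|\log s-\log s'|\le L_0$.
\item If $a_i,s\in D$ and $s\ne a_i$, then $|\log a_i-\log s|\le W\bigl(G(s,a_i)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D^*$ be the component of the complement of $\overline D$ in the Riemann sphere that contains $\infty$. It is simply connected and contains $\Omega^*$. Let $\Phi$ map $\{|\zeta|>1\}$ conformally onto $D^*$, with $\Phi(\zeta)\sim c_0\zeta$ at infinity, and let $\Phi(\zeta_0)=0$. The Green function of $\Omega^*$ with pole at infinity is $\frac1n\log|q|+\gamma$, and its value at $0$ is $\gamma$. Green functions increase with the domain, so $|\zeta_0|\ge e^\gamma$.

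(i) The function $\Phi(\zeta)/(1-\zeta/\zeta_0)$ is holomorphic and nonzero for $1<|\zeta|\le\infty$. Thus, for $1<|\zeta|<|\zeta_0|$,
\[
\log\Phi(\zeta)=\log(1-\zeta/\zeta_0)+\sum_{l\ge0}e_l\zeta^{-l}.
\]
For $1<r<|\zeta_0|$, the curve $\Phi(|\zeta|=r)$ encloses $D$ but not $0$. By Green's formula, the logarithmic area of its interior is
\[
\pi\sum_{l\ge1}\frac{r^{2l}}{l\,|\zeta_0|^{2l}}-\pi\sum_{l\ge1}l\,|e_l|^2r^{-2l}\le-\pi\log(1-r^2\rho^2).
\]
Letting $r\to1$ proves (i).

(ii) We use Grunsky's classical estimate $|\log(f(z)/z)|\le-2\log(1-|z|)$ for univalent functions $f(z)=z+\cdots$ on the unit disk; see \cite{Duren}. For $s\in D$, apply it to $f(z)=c_0/(\Phi(1/z)-s)$ at $z=1/\zeta_0$, where $f(z)/z=-c_0\zeta_0/s$. This shows that a continuous branch of $\log s$ on $D$ stays within $L_0/2$ of a constant.

(iii) Let $f$ map the unit disk conformally onto $D$, with $f(0)=a_i$ and $f(z)=s$. Then $|z|=e^{-G(s,a_i)}$. Write $\log f(z)=\sum_{l\ge0}f_lz^l$. By (i), we have $\sum_ll|f_l|^2\le\vt$. The Cauchy--Schwarz inequality gives
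\[
\Bigl|\sum_{l\ge1}f_lz^l\Bigr|^2\le\vt\sum_{l\ge1}\frac{|z|^{2l}}l=\vt\,\ell\bigl(G(s,a_i)\bigr).\qedhere
\]
\end{proof}

\subsection{Dependence on the zeros}

Set $r(a)=\min_i\dist(a_i,\CC\setminus\Omega)$ and $h_i(s)=G(s,a_i)+\log|s-a_i|$. The function $h_i$ is continuous and subharmonic on $\CC$, and it is harmonic on $\Omega$.

\begin{lemma}\label{lem:lip}
\begin{enumerate}
\item The value $h_i(s)$ is a locally Lipschitz function of $(s,a,\gamma)$. For fixed $\gamma$, its local Lipschitz constant in the maximum norm is at most an absolute constant times $n/r(a)$.
\item If $\Omega$ is connected, then $r(a)\ge 2\rho\min_i|a_i|/(en^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $r=r(a)$, and note that $|a_l|\ge r$ for all $l$. Let $\tilde a$ and $\sigma\in\CC$ satisfy $|\tilde a_l-a_l|\le\eps$ and $|\sigma|\le\eps$, where $\eps\le r/4$. Use tildes for the objects attached to $\tilde a$ and to a nearby parameter $\tilde\gamma$. For $s\notin\Omega$, both
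\[
\log\Bigl|\frac{s+\sigma-\tilde a_l}{s-a_l}\Bigr|\qquad\text{and}\qquad\log\Bigl|\frac{\tilde a_l}{a_l}\Bigr|
\]
have modulus at most $4\eps/r$. Since $|q(s)|\ge\rho^n$, equation \eqref{eq:greensum} gives $\tilde G(s+\sigma,\tilde a_i)\le n|\gamma-\tilde\gamma|+8n\eps/r$. Therefore
\[
\tilde h_i(s+\sigma)-h_i(s)\le n|\gamma-\tilde\gamma|+12n\eps/r\qquad(s\notin\Omega).
\]
The left side is subharmonic on $\Omega$, so the inequality holds for every $s$. Since $r$ is lower semicontinuous in $(a,\gamma)$, the roles of the two configurations can be exchanged locally.

(ii) Pommerenke \cite{Pommerenke} proved that
\[
\max_E|p'|\le\frac{en^2}{2\operatorname{cap}E}\max_E|p|
\]
for every polynomial $p$ of degree $n$ and every connected compact set $E$ of positive logarithmic capacity. Take $p=q$ and $E=\overline\Omega$, whose capacity is $\rho\,|a_1\cdots a_n|^{1/n}$. Along the segment from $a_i$ to a nearest boundary point, $|q|$ goes from $0$ to $\rho^n$. The claim follows.
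\end{proof}

When most of the zeros are close together, $\Omega$ contains a large disk.

\begin{lemma}\label{lem:cluster}
Let $\lambda\in K$, let $\Omega$ be connected, and let $a^*\in\Omega$. Suppose that
\[
\frac1n\sum_{i=1}^n|\log a_i-\log a^*|^2\le\eps^2,
\]
where $\eps$ is small in terms of $K$.
\begin{enumerate}
\item The domain $\Omega$ contains the disk $|1-s/a^*|<\rho-C\eps$.
\item Let $b\in\Omega$, and suppose that $\eps'=|\log a^*-\log b-\vt|$ is small in terms of $K$. Then, for every $a_i\ne b$,
\[
-\log|1-b/a_i|-\gamma-G(b,a_i)\le C(\eps+\eps').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
After scaling, we may take $a^*=1$. Lemma~\ref{lem:area}(ii) gives $|\log a_i|\le L_0$. For $|s|\le2$, the arithmetic--geometric mean inequality yields
\[
|q(s)|^{1/n}\le|1-s|+\frac2n\sum_i|1-1/a_i|\le|1-s|+C\eps.
\]
This proves (i).

Let $\rho_1=\rho-C\eps$ be the radius in (i). By \eqref{eq:relations}, we have $b-1=-\rho^2+O(\eps')$, so $b$ lies in that disk. Comparison with the Green function of the disk gives
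\[
G(b,a_i)\ge\log\frac{\bigl|\rho_1^2-\overline{(b-1)}\,(a_i-1)\bigr|}{\rho_1|a_i-b|}.
\]
This also holds when $a_i$ is outside the disk, because the right side is then nonpositive. The numerator equals $\rho^2|a_i|+O(\eps+\eps')$. Hence the right side is $-\gamma-\log|1-b/a_i|+O(\eps+\eps')$.
\end{proof}

\subsection{A weight function}

Define
\begin{equation}\label{eq:phi}
\sigma(x)=\max\Bigl\{0,\frac{e^x-e^{\gamma/2}}{e^\gamma-e^{\gamma/2}}\Bigr\},\qquad
\varphi(x)=\frac{x-\gamma}{\lambda(\vt-W(x))}\,\sigma(x),\qquad\varphi(0)=0 .
\end{equation}
Since $W$ is strictly decreasing, \eqref{eq:relations} shows that the quotient in the definition of $\varphi$ is smooth and positive for $x>0$, with value $1$ at $x=\gamma$. Thus $\varphi$ is nonnegative and locally Lipschitz, it vanishes on $[0,\gamma/2]$, and it tends to infinity with $x$. For $\lambda\in K$, we have
\begin{equation}\label{eq:phigrowth}
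\varphi(x)\ge ce^x\quad(x\ge3\gamma/4),\qquad |\varphi'(x)|\le C(1+x)e^x .
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\lambda\in K$, $x>0$ and $w\in\CC$, with $|w|\le\min\{W(x),L_0\}$. Then
\[
x-\gamma+\lambda\varphi(x)(\Re w-\vt)\le-c\bigl((x-\gamma)^2+|w-\vt|^2\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, the left side equals
\[
(x-\gamma)(1-\sigma(x))-\lambda\varphi(x)\bigl(W(x)-\Re w\bigr).
\]
The first term is at most $-c(x-\gamma)^2$, and the term subtracted from it is nonnegative. Since $w$ is bounded, this settles the case $|x-\gamma|\ge\gamma/4$. In the remaining case, $\varphi(x)\ge c$, $W(x)\le C$ and $|W(x)-\vt|\le C|x-\gamma|$. The result then follows from
\[
|w-W(x)|^2\le2W(x)\bigl(W(x)-\Re w\bigr).\qedhere
\]
\end{proof}

\section{An integral formula for the Ehrhart polynomial}\label{sec:integral}

\subsection{Periods}

Let
\[
\cX=\{(a,b)\in(\CC^*)^n\times(\CC^*)^n:a_i\ne b_j\text{ for all }i,j\}.
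\]
We call the $a_i$ \emph{rows} and the $b_j$ \emph{columns}, and we refer to all of them as \emph{points}. We index the points by $1\le p\le 2n$, and use their logarithms $z_p=x_p+\ii\theta_p$ as coordinates, with $\theta_p\in\RR/2\pi\mathbb Z$.

Let $F$ be holomorphic on an open set $\cO\subseteq\cX$. Let $E:\cO\to\RR^{2n}$ be locally Lipschitz, and suppose that $\{\|E\|_\infty\le\delta\}$ is compact. Choose a smooth probability density $\tau$ on $\RR$, supported in $[-\delta,\delta]$ and bounded by $1/\delta$. Define
\begin{equation}\label{eq:period}
\langle F,E\rangle_{\cO}=\frac1{(2\pi)^{2n}}\int_{\cO}F\,\prod_{p=1}^{2n}\tau(E_p)\,
\det\Bigl(2\frac{\partial E_p}{\partial\bar z_{p'}}\Bigr)_{p,p'}\,\dd x\,\dd\theta .
\end{equation}
This is a smoothed version of the integral of $F\prod_p\dd z_p/(2\pi\ii)$ over the cycle $E=0$. It has the following standard invariance.

\begin{lemma}\label{lem:homotopy}
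The number \eqref{eq:period} does not depend on $\tau$, and it is unchanged if $\delta$ is decreased. Moreover, suppose that $E$ is locally Lipschitz on a relatively open set $\cO\subseteq[0,1]\times\cX$, that $\{\|E\|_\infty\le\delta\}$ is compact, and that $F$ is holomorphic on the projection of $\cO$ to $\cX$. Then \eqref{eq:period} has the same value on every slice of $\cO$.
\end{lemma}

\begin{proof}
Put $\omega=F\,\dd z_1\wedge\cdots\wedge\dd z_{2n}$ and $\varpi=\bigwedge_p\tau(y_p)\,\dd y_p$. Up to a constant, \eqref{eq:period} is $\int\omega\wedge E^*\varpi$. Both $\omega$ and $\varpi$ are closed, and $E^*\varpi$ has compact support. Two choices of $\varpi$ differ by the differential of a form supported in the cube $[-\delta,\delta]^{2n}$. For smooth $E$, both claims therefore follow from Stokes' theorem. For Lipschitz $E$, mollify near the compact set in question and apply dominated convergence.
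\end{proof}

\subsection{The balance equations}

For $(a,b)\in\cX$, set
\[
G_{ij}=G(b_j,a_i),\qquad\varphi_{ij}=\varphi(G_{ij}),\qquad R_i=\sum_j\varphi_{ij},\qquad S_j=\sum_i\varphi_{ij}.
\]
The \emph{heights} of the points are
\[
\alpha_i=\log|a_i|,\qquad\beta_j=\log|b_j|+\vt .
\]
Put $\kappa=n^{-4}$. Put $\xi_i=n^{-2}$ for $i<n$ and $\xi_n=-(n-1)n^{-2}$, so that $\sum_i\xi_i=0$. Given locally Lipschitz functions $\chi_i,\chi'_j:\cX\to[\kappa,1]$, let $E$ be the map with components
\begin{equation}\label{eq:E}
E_i=(1-\chi_i)(n+\xi_i-R_i)+\chi_i\alpha_i,\qquad
E'_j=(1-\chi'_j)(S_j-n)+\chi'_j\beta_j .
\end{equation}
By Lemma~\ref{lem:lip}, it is locally Lipschitz on $\cX$, jointly with the parameter $\lambda$.

When all $\chi_i$ and $\chi_j'$ equal $1$, the zero set of $E$ is a torus on which \eqref{eq:ct} can be evaluated. When they are small, the equations say roughly that the matrix $(\varphi_{ij})$ has line sums $n$. We shall also need an intermediate choice. Set
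\[
\iota_{ij}=\min\{1,2G_{ij}/\gamma\},\qquad P(x)=\min\{1,\max\{0,8x-6\}\}.
\]
Thus $P(x)=0$ for $x\le3/4$, and $P(x)=1$ for $x\ge7/8$. For $0\le u\le1$, let $E^u$ be the map \eqref{eq:E} with
\begin{equation}\label{eq:chi}
\begin{split}
\chi_i&=\kappa+u(1-\kappa)\,P\Bigl(\frac1n\sum_{j}\iota_{ij}\Bigr)P\Bigl(\frac1{n^2}\sum_{i',j'}\iota_{i'j'}\Bigr),\\
\chi'_j&=\kappa+u(1-\kappa)\,P\Bigl(\frac1n\sum_{i}\iota_{ij}\Bigr)P\Bigl(\frac1{n^2}\sum_{i',j'}\iota_{i'j'}\Bigr).
\end{split}
\end{equation}

Both $L_0$ and $\vt$ decrease as $\lambda$ grows. Let $L$ be the value of $L_0+\vt+1$ at $\lambda=\min K$, and assume $n>12L$. In the rest of this section, $\lambda$ is any number with $\lambda\ge\min K$, and
\[
0<\delta\le\min\{n^{-9},\kappa\vt/4\}.
\]

\begin{lemma}\label{lem:collision}
Let $E$ be any map of the form \eqref{eq:E}. If $\|E\|_\infty\le\delta$, then for each pair $(i,j)$ we have $G_{ij}\le\gamma+1$ or $\varphi_{ij}\le2n$. The set $\{\|E\|_\infty\le\delta\}$ is compact in $\cX$. The same is true for a continuous family of such maps over a compact parameter set.
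\end{lemma}

\begin{proof}
Suppose that $\varphi_{ij}>2n$. Then $R_i>n+\xi_i$ and $S_j>n$. By \eqref{eq:E}, we get $\alpha_i\ge-\delta/\kappa$ and $\beta_j\le\delta/\kappa$. Hence $\log|a_i/b_j|\ge\vt/2$. If also $G_{ij}>\gamma+1$, then Lemma~\ref{lem:area}(iii) gives $\log|a_i/b_j|\le W(\gamma+1)\le\vt/e$, a contradiction.

It follows that all $G_{ij}$, $R_i$ and $S_j$ are bounded on the set in question. By \eqref{eq:E}, the heights are bounded as well. Finally, $G_{ij}=h_i(b_j)-\log|a_i-b_j|$, and $h_i(b_j)$ is continuous on $(\CC^*)^{2n}$. Therefore $|a_i-b_j|$ is bounded below.
\end{proof}

Divide the points into \emph{parts} as follows. The points in one component of $\Omega(a)$ form a part, and each column outside $\Omega(a)$ forms a part by itself. We describe a set of points by its row and column index sets $(I,J)$, and put
\[
\nu(I,J)=n(|I|-|J|)+\sum_{i\in I}\xi_i .
\]
The choice of $\xi$ gives $|\nu(I,J)|\ge n^{-2}$ whenever the set is nonempty and proper.

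Let $\cY=\cY_\lambda$ be the open set of configurations with only one part. Let $\cB$ be the open set on which all heights lie in $(-L,L)$. Let $\cO_{I,J}$ be the open set on which the points of $(I,J)$ have height greater than $L$ and all other points have height less than $-L$.

\begin{lemma}\label{lem:parts}
Suppose that $\|E^u\|_\infty\le\delta$ at $(a,b)$. Then either $(a,b)\in\cB\cap\cY$, or some height has modulus greater than $L$. In the second case, if $u=0$, then $(a,b)\in\cO_{I,J}$ for a nonempty proper set $(I,J)$ with $|I|\le|J|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:area}(ii), two heights in the same part differ by at most $L-1$.

Suppose first that there is only one part. The $2n$ numbers $n+\xi_i-R_i$ and $S_j-n$ have sum zero. If every height exceeded $\delta/\kappa$, then \eqref{eq:E} would make all of them negative. Similarly, the heights cannot all be below $-\delta/\kappa$. Hence every height has modulus at most $L-1+\delta/\kappa<L$.

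Now suppose that there are several parts. Call a point \emph{pinned} if its value in \eqref{eq:chi} exceeds $\kappa$. A pinned row shares its part with more than $3n/4$ columns, and a pinned column shares its part with more than $3n/4$ rows. If any point is pinned, then more than $3n^2/4$ pairs $(a_i,b_j)$ lie within a common part. Since $9/16+3/4>1$, these facts place all pinned points in a single part.

So some part $(I,J)$ contains no pinned point. Since $\varphi_{ij}=0$ between different parts, we have $\sum_{i\in I}R_i=\sum_{j\in J}S_j$. Adding the components of $E^u$ over this part gives
\[
\Bigl|(1-\kappa)\nu(I,J)+\kappa\Bigl(\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\Bigr)\Bigr|\le2n\delta .
\]
The mean height of the part therefore has modulus at least $n/6>2L$, and its sign is opposite to that of $\nu(I,J)$. Every height in the part has this sign and has modulus greater than $L$.

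If $u=0$, this applies to every part. The values of $\nu$ on the parts have sum zero, so both signs occur. Let $(I,J)$ now be the union of the parts of positive height. Then $(a,b)\in\cO_{I,J}$ and $\nu(I,J)<0$, which forces $|I|\le|J|$.
\end{proof}

By the last two lemmas,
\[
Z^u=\cB\cap\{\|E^u\|_\infty\le\delta\}
\]
is a compact subset of $\cB\cap\cY$. The corresponding sets for families in $u$ or $\lambda$, over a compact interval, are compact too.

\subsection{Identification with the polynomial}

On $\cY$, the differences $w_{ij}=\log a_i-\log b_j$ are well defined and holomorphic. For every $t\in\CC$, we define $F_t$ on $\cY$ by
\begin{equation}\label{eq:Ft}
F_t=\exp\Bigl(\frac tn\sum_{i,j}w_{ij}\Bigr)\prod_{i,j}\frac1{1-b_j/a_i}.
\end{equation}
For integer $t$, this agrees with \eqref{eq:ct}.

\begin{proposition}\label{prop:formula}
For every $t\in\CC$ and every $0\le u\le1$,
\[
H_n(t)=\langle F_t,E^u\rangle_{\cB\cap\cY}.
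\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:homotopy}, the right side is independent of $u$. We take $u=0$ and denote the resulting entire function of $t$ by $Q_\lambda(t)$.

First let $t\ge0$ be an integer, so that $F_t$ is holomorphic on $\cX$. If all $\chi_i$ and $\chi_j'$ equal $1$, the determinant in \eqref{eq:period} is $1$. In that case $\langle F_t,E\rangle_{\cX}$ is an average of $F_t$ over tori with $|b_j|<|a_i|$, and it equals $H_n(t)$ by \eqref{eq:ct}. Decrease the common value of the $\chi_i$ and $\chi'_j$ from $1$ to $\kappa$. Lemmas~\ref{lem:homotopy}--\ref{lem:parts} give
\[
H_n(t)=\langle F_t,E^0\rangle_{\cX}=Q_\lambda(t)+\sum_{(I,J)}\langle F_t,E^0\rangle_{\cO_{I,J}},
\]
where $(I,J)$ is nonempty and proper, with $|I|\le|J|$. In particular, $|J|\ge1$ and $|I|<n$.

For $x\ge0$, let $T_x$ multiply the points of $(I,J)$ by $e^x$. This map sends $\cO_{I,J}$ into itself, and it is a translation in the coordinates $z_p$. Apply Lemma~\ref{lem:homotopy} to the maps $E^0\circ T_x^{-1}$ on $T_x(\cO_{I,J})$. We obtain
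\[
\langle F_t,E^0\rangle_{\cO_{I,J}}=\langle F_t\circ T_x,E^0\rangle_{\cO_{I,J}}.
\]
On compact subsets of $\cO_{I,J}$, the function $|F_t\circ T_x|$ is bounded by a constant times
\[
\exp\bigl(x\bigl[\,t(|I|-|J|)-|J|(n-|I|)\,\bigr]\bigr).
\]
This tends to zero as $x\to\infty$. Thus every term of the sum vanishes, and $Q_\lambda(t)=H_n(t)$ for all integers $t\ge0$.

Next let $\lambda'\ge\lambda$. The domain $\Omega(a)$ shrinks when $\lambda$ is replaced by $\lambda'$. Hence $\cY_{\lambda'}\subseteq\cY_\lambda$, and the two definitions of $F_t$ agree on the smaller set. Take $\delta$ small enough for the whole interval $[\lambda,\lambda']$. Lemma~\ref{lem:homotopy} then shows that $Q_{\lambda'}=Q_\lambda$.

Since $L_0\to0$ as $\lambda'\to\infty$, we may choose $\lambda'$ so that $nL_0\le1$ at $\lambda'$. Lemma~\ref{lem:area}(ii) and \eqref{eq:Ft} now bound $|Q_\lambda(t)|$ by a constant times $e^{|t|}$. Carlson's theorem \cite[Section~9.2]{Boas} states that an entire function of exponential type less than $\pi$ that vanishes at all nonnegative integers is zero. Applying it to $Q_\lambda-H_n$ finishes the proof.
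\end{proof}

\section{Estimates in the complex plane}\label{sec:estimates}

\subsection{The size of the integrand}

From now on, $\lambda\in K$ and $\delta=n^{-9}$. On $Z^u$, put $\Lambda_{ij}=-\log|1-b_j/a_i|$. We have $\Re w_{ij}-\vt=\alpha_i-\beta_j$. All columns lie in $\Omega$, so \eqref{eq:greensum} gives
\begin{equation}\label{eq:colsum}
\sum_{i=1}^n(\Lambda_{ij}-\gamma-G_{ij})=0\qquad(1\le j\le n).
\end{equation}
Lemma~\ref{lem:area} gives $|w_{ij}|\le\min\{W(G_{ij}),L_0\}$.

\begin{lemma}\label{lem:basic}
The following statements hold on $Z^u$.
\begin{enumerate}
\item We have $\varphi_{ij}\le2n$, and the first partial derivatives of $E^u$ are at most $n^C$ in modulus almost everywhere.
\item We have $\sum_{i,j}(1-\varphi_{ij})(\alpha_i-\beta_j)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For large $n$, Lemma~\ref{lem:collision} gives $\varphi_{ij}\le2n$. Thus $e^{G_{ij}}\le Cn$ by \eqref{eq:phigrowth}. Lemma~\ref{lem:lip}(ii) gives $r(a)\ge cn^{-2}$. The disk of radius $r(a)$ about $a_i$ lies in $\Omega$, so $G_{ij}\ge\log(r(a)/|a_i-b_j|)$. It follows that $|a_i-b_j|\ge cn^{-3}$. By Lemma~\ref{lem:lip}(i), the derivatives of $G_{ij}$ are $O(n^3)$. The claim follows from \eqref{eq:phigrowth}, \eqref{eq:E} and \eqref{eq:chi}.

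(ii) The sum equals $\sum_i\alpha_i(n-R_i)+\sum_j\beta_j(S_j-n)$. If $|\alpha_i|>\delta/\kappa=n^{-5}$, then \eqref{eq:E} forces $\alpha_i(n+\xi_i-R_i)<0$. Otherwise this product is $O(n^{-3})$, by (i). The same argument applies to $\beta_j(S_j-n)$. Finally, $\sum_i|\alpha_i\xi_i|\le2L/n$.
\end{proof}

Part (ii) holds for every $u$. This is what allows us to place points on a torus without losing control of the integrand. By part (i) and \eqref{eq:period}, a measurable subset $Z\subseteq Z^u$ contributes at most
\begin{equation}\label{eq:crude}
n^{Cn}\sup_Z|F_t|
\end{equation}
to the modulus of the integral in Proposition~\ref{prop:formula}. Note also that $M_n(\lambda)\ge n^{-Cn}e^{n^2g(\lambda)}$.

\subsection{Away from the positive axis}

\begin{proposition}\label{prop:away}
For each $\phi_0>0$ there is $c_0>0$ such that, for all large $n$, all $\lambda\in K$ and $\phi_0\le|\phi|\le\pi$,
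\[
\bigl|H_n(\lambda ne^{\ii\phi})\bigr|\le\exp\bigl(n^2(g(\lambda)-c_0)\bigr).
\]
\end{proposition}

\begin{proof}
Take $u=0$ and $t=\lambda ne^{\ii\phi}$. On $Z^0$, equation \eqref{eq:E} gives $R_i=n+O(1/n)$ and $S_j=n+O(1/n)$. The number $e^{\ii\phi}w_{ij}-\vt$ is the sum of a bounded function of $i$ and a bounded function of $j$. Therefore
\[
\sum_{i,j}(1-\varphi_{ij})\bigl(e^{\ii\phi}w_{ij}-\vt\bigr)=O(1).
\]
Using \eqref{eq:relations}, \eqref{eq:Ft}, \eqref{eq:colsum} and Lemma~\ref{lem:pair}, we obtain
\[
\log|F_t|-n^2g(\lambda)
=\sum_{i,j}\Bigl[G_{ij}-\gamma+\lambda\varphi_{ij}\bigl(\Re(e^{\ii\phi}w_{ij})-\vt\bigr)\Bigr]+O(1)
\le-c\cD_\phi+O(1),
\]
where
\[
\cD_\phi=\sum_{i,j}\Bigl[(G_{ij}-\gamma)^2+|w_{ij}-\vt e^{-\ii\phi}|^2\Bigr].
\]
By \eqref{eq:crude}, it is enough to bound $\cD_\phi/n^2$ below by a positive constant.

Suppose instead that $\cD_\phi/n^2\to0$ along a sequence of configurations. We may assume that $\lambda$ and $\phi$ converge, and we use the same letters for their limits. Choose a row $a_{i_0}$ whose contribution to $\cD_\phi$ is at most $\cD_\phi/n$. Scale the configuration so that $a_{i_0}=1$. Since $\log a_i-\log a_{i_0}=w_{ij}-w_{i_0j}$, we have
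\[
\frac1n\sum_i|\log a_i-\log a_{i_0}|^2\le\frac{4\cD_\phi}{n^2}\longrightarrow0 .
\]
There is also a column $b_j$ with $G_{i_0j}\to\gamma$ and $w_{i_0j}\to\vt e^{-\ii\phi}$.

Map the unit disk conformally onto $\Omega$, sending $0$ to $1$ and $e^{-G_{i_0j}}$ to $b_j$. These maps are uniformly bounded by Lemma~\ref{lem:area}(ii), so a subsequence converges locally uniformly to a function $f$. By Lemma~\ref{lem:cluster}(i) and Carath\'eodory's kernel theorem, $f$ is univalent and its image contains the disk $|s-1|<\rho$. This disk has logarithmic area
\[
\pi\sum_{l\ge1}\frac{\rho^{2l}}l=\pi\vt .
\]
By Lemma~\ref{lem:area}(i) and Fatou's lemma, the image of $f$ has logarithmic area at most $\pi\vt$. Hence the image equals the disk, and $f(z)=1-\rho\zeta z$ with $|\zeta|=1$. Passing to the limit in $w_{i_0j}$ gives
\[
\vt e^{-\ii\phi}=-\log f(\rho)=\sum_{l\ge1}\frac{(\rho^2\zeta)^l}l .
\]
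The series has modulus $\vt$ only when $\zeta=1$. Thus $e^{\ii\phi}=1$, which contradicts $\phi_0\le|\phi|\le\pi$.
\end{proof}

\subsection{Near the positive axis}

Here the factor $n^{Cn}$ in \eqref{eq:crude} is too large. We remove it by using $E^1$, for which most of the points lie on a torus.

\begin{proposition}\label{prop:near}
There is $\eps_0>0$ such that, for all large $n$, all $\lambda\in K$ and all real $y$ with $|y|\le\eps_0n$,
\[
|H_n(\lambda n+\ii y)|\le C\,M_n(\lambda)\exp\Bigl(\frac{y^2}{2A}+\frac{Cy^4}{n^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Take $u=1$ and $t=\lambda n+\ii y$. We choose positive constants $\eta$, $\eta_1$ and $\eps_0$ in this order, each sufficiently small in terms of $K$ and its predecessors. The constants $c$ and $C$ below do not depend on them. On $Z^1$, define
\begin{gather*}
D_{ij}=(G_{ij}-\gamma)^2+|w_{ij}-\vt|^2,\qquad\cD=\sum_{i,j}D_{ij},\\
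U_{ij}=\Lambda_{ij}-2\gamma+\lambda(\alpha_i-\beta_j).
\end{gather*}
Then
\begin{equation}\label{eq:logF}
\log|F_t|=n^2g(\lambda)+\sum_{i,j}U_{ij}-\frac yn\sum_{i,j}\Im w_{ij},
\end{equation}
and Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:U}
U_{ij}\le-cD_{ij}+(\Lambda_{ij}-\gamma-G_{ij})+\lambda(1-\varphi_{ij})(\alpha_i-\beta_j).
\end{equation}

\smallskip\noindent
\emph{Step 1: configurations with $\cD>\eta_1n^2$.}
Sum \eqref{eq:U} over all pairs, and use \eqref{eq:colsum} and Lemma~\ref{lem:basic}(ii). This gives
\[
\log|F_t|\le n^2g(\lambda)-c\eta_1n^2+L_0\eps_0n^2+C.
\]
By \eqref{eq:crude}, these configurations contribute at most $M_n(\lambda)$. In the remaining steps we assume that $\cD\le\eta_1n^2$.

\smallskip\noindent
\emph{Step 2: regular points.}
Call a row $a_i$ \emph{regular} if $\sum_jD_{ij}\le\eta n$, and define regular columns in the same way. Suppose that there are $n_1$ regular rows and $n_2$ regular columns. The number of irregular points is
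\[
m=2n-n_1-n_2\le2\eta_1n/\eta\le n/2 .
\]
If $\iota_{ij}<1$, then $D_{ij}>\gamma^2/4$. We choose $\eta<\gamma^2/32$. Then both arguments of $P$ in \eqref{eq:chi} exceed $7/8$ for each regular point. In a neighborhood of the configuration, the corresponding component of $E^1$ is therefore equal to the height of that point. In particular, regular points have heights of modulus at most $\delta$.

Let $V$ be the set of pairs $(i,j)$ for which both points are regular. Average the identity $w_{ij}=w_{ij'}+w_{i'j}-w_{i'j'}$ over all $i'$ and $j'$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:regular}
|w_{ij}-\vt|\le3\sqrt\eta\qquad\bigl((i,j)\in V\bigr).
\end{equation}

\smallskip\noindent
\emph{Step 3: pairs outside $V$.}
We sum the three terms on the right of \eqref{eq:U} over these pairs. Each irregular point contributes more than $\eta n$ to $\cD$, and each pair is counted at most twice. Hence
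\[
\sum_{(i,j)\notin V}D_{ij}\ge\tfrac12\eta nm .
\]
The third terms have sum at most $C$. Indeed, Lemma~\ref{lem:basic}(ii) bounds their sum over all pairs, and the pairs in $V$ contribute only $O(n^3\delta)$.

For the second terms, \eqref{eq:colsum} shows that each irregular column contributes zero. It remains to consider an irregular row $a_i$ and the regular columns. Choose $i_0$ with $\sum_jD_{i_0j}\le\eta_1n$; this row is regular. As in the proof of Proposition~\ref{prop:away}, the hypothesis of Lemma~\ref{lem:cluster} holds with $a^*=a_{i_0}$ and $\eps=2\sqrt{\eta_1}$. By \eqref{eq:regular}, part (ii) of that lemma applies to every regular column. Thus
\[
\sum_{j\text{ regular}}(\Lambda_{ij}-\gamma-G_{ij})\le C\sum_{j=1}^n\bigl(\sqrt{\eta_1}+|w_{i_0j}-\vt|\bigr)\le C\sqrt{\eta_1}\,n .
\]
There are at most $nm$ pairs outside $V$, and $|\Im w_{ij}|\le L_0$. Combining these bounds gives
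\begin{equation}\label{eq:irregular}
\sum_{(i,j)\notin V}\Bigl(U_{ij}-\frac yn\Im w_{ij}\Bigr)
\le\Bigl(-\frac{c\eta}2+C\sqrt{\eta_1}+L_0\eps_0\Bigr)nm+C\le-\frac{c\eta}4\,nm+C .
\end{equation}

\smallskip\noindent
\emph{Step 4: pairs in $V$.}
Write $\psi_{ij}=\Im w_{ij}$. For $(i,j)\in V$, we have $w_{ij}=\vt+\ii\psi_{ij}+O(\delta)$. By \eqref{eq:relations},
\begin{equation}\label{eq:gauss}
U_{ij}=-\tfrac12\log\bigl(1+2A(1-\cos\psi_{ij})\bigr)+O(\delta)\le-\tfrac A2\psi_{ij}^2+C\psi_{ij}^4+O(\delta).
\end{equation}

Fix the set of regular points. In the determinant in \eqref{eq:period}, the rows belonging to these points are standard basis vectors. By Lemma~\ref{lem:basic}(i), the determinant is at most $n^{Cm}$ in modulus. The factors $\tau(E_p)$ of the irregular points, and the volume of their range of integration, cost another factor $n^{Cm}$. For a regular point, the integral of $\tau(E_p)$ over its height is $1$. By \eqref{eq:logF}, \eqref{eq:irregular} and \eqref{eq:gauss}, this set of regular points contributes at most
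\begin{equation}\label{eq:contribution}
C\,n^{Cm}\,e^{n^2g(\lambda)-c\eta nm/4}\,\frac{\mathcal I}{(2\pi)^{n_1+n_2}},
\end{equation}
where
\[
\mathcal I=\int\exp\Bigl(\sum_{(i,j)\in V}\Bigl(-\frac A2\psi_{ij}^2+C\psi_{ij}^4-\frac yn\psi_{ij}\Bigr)\Bigr)\dd\theta .
\]
The integral runs over the arguments of the regular points, subject to $|\psi_{ij}|\le3\sqrt\eta$.

\smallskip\noindent
\emph{Step 5: the Gaussian integral.}
Write $\psi_{ij}=\mu+\omega_i-\omega'_j$, where $\sum_i\omega_i=\sum_j\omega'_j=0$. Then $|\mu|\le3\sqrt\eta$ and $|\omega_i|,|\omega'_j|\le6\sqrt\eta$. After integrating over simultaneous rotations, the measure becomes $2\pi\sqrt{n_1n_2}\,\dd\mu\,\dd\omega\,\dd\omega'$. Here $\dd\omega$ and $\dd\omega'$ are the Euclidean measures on the two hyperplanes. We have $\sum_V\psi_{ij}=n_1n_2\mu$, and
\begin{align*}
\sum_V\psi_{ij}^2&=n_1n_2\mu^2+n_2\sum_i\omega_i^2+n_1\sum_j{\omega'_j}^2,\\
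\sum_V\psi_{ij}^4&\le27\Bigl(n_1n_2\mu^4+n_2\sum_i\omega_i^4+n_1\sum_j{\omega'_j}^4\Bigr).
\end{align*}
Thus $\mathcal I$ is at most $2\pi n$ times a product of three integrals.

In the first, substitute $\mu=\mu'-y/(An)$ and use $\mu^4\le8{\mu'}^4+8(y/An)^4$. Since $\eta$ and $\eps_0$ are small, the term in ${\mu'}^4$ is absorbed by half of the term in ${\mu'}^2$. Hence
\[
\int\exp\Bigl(n_1n_2\Bigl(-\frac A2\mu^2+C\mu^4-\frac yn\mu\Bigr)\Bigr)\dd\mu\le\frac Cn\exp\Bigl(\frac{y^2}{2A}+\frac{Cy^4}{n^2}\Bigr).
\]
In the second, put $s_i=\omega_i+\bar s$ and average over $|\bar s|\le1/n$. We have
\[
\sum_i\omega_i^2\ge\sum_is_i^2-\frac1n,\qquad\sum_i\omega_i^4\le8\sum_is_i^4+\frac8{n^3},\qquad\dd s=\sqrt{n_1}\,\dd\bar s\,\dd\omega .
\]
The integral over $\omega$ is therefore at most
\[
C\sqrt n\Bigl(\int_{|s|\le7\sqrt\eta}e^{n_2(-As^2/2+Cs^4)}\,\dd s\Bigr)^{n_1}
\le C\sqrt n\Bigl(\frac{2\pi}{An_2}\Bigr)^{n_1/2}\Bigl(1+\frac Cn\Bigr)^{n_1}.
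\]
The integral over $\omega'$ has the same bound with $n_1$ and $n_2$ exchanged. Since $n-m\le n_1,n_2\le n$, we conclude that
\[
\frac{\mathcal I}{(2\pi)^{n_1+n_2}}\le C\,n^{Cm}\,\frac{n^{1-n}}{(2\pi A)^n}\exp\Bigl(\frac{y^2}{2A}+\frac{Cy^4}{n^2}\Bigr).
\]
Insert this into \eqref{eq:contribution} and compare with \eqref{eq:M}. It remains to sum over the possible sets of regular points. For large $n$,
\[
\sum_{m\ge0}\binom{2n}mn^{Cm}e^{-c\eta nm/4}\le2,
\]
and the proposition follows.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The polynomial at complex arguments}

We apply Proposition~\ref{prop:near} on a slightly larger interval than $K$ whenever necessary.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
For small $|\phi|$, apply Proposition~\ref{prop:near} with $\lambda\cos\phi$ in place of $\lambda$ and with $y=\lambda n\sin\phi$. By \eqref{eq:M} and \eqref{eq:v},
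\begin{align*}
\log\frac{|H_n(\lambda ne^{\ii\phi})|}{M_n(\lambda)}
&\le C-\frac{n^2\phi^2}2\Bigl(\lambda\vt-\frac{\lambda^2}A\Bigr)+C(n^2\phi^4+n\phi^2)\\
&=C-\frac{v(\lambda)}2n^2\phi^2+C(n^2\phi^4+n\phi^2).
\end{align*}
This proves the theorem for $|\phi|\le\phi_0$, if $\phi_0$ is a sufficiently small constant. Proposition~\ref{prop:away} covers $\phi_0\le|\phi|\le\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take any sequence $\lambda_n\in K$, and set
\[
f_n(z)=\frac{H_n(\lambda_nn+z)}{M_n(\lambda_n+z/n)}.
\]
Each compact subset of $\CC$ lies in the domain of holomorphy of $f_n$ for large $n$. Let $z=x+\ii y$ range over such a set, and put $\lambda'=\lambda_n+x/n$. Since $g''=-1/A$, Taylor's formula gives
\[
|M_n(\lambda'+\ii y/n)|=(1+o(1))\,M_n(\lambda')\exp\Bigl(\frac{y^2}{2A(\lambda')}\Bigr).
\]
Proposition~\ref{prop:near} now shows that $|f_n|\le C+o(1)$ on the compact set. The constant $C$ does not depend on that set.

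By Montel's theorem, every subsequence of $(f_n)$ has a further subsequence that converges locally uniformly to an entire function bounded by $C$. By Liouville's theorem, the limit is constant. Choose $z_n\in[0,1)$ so that $\lambda_nn+z_n$ is an integer. Theorem~\ref{thm:CM} gives $f_n(z_n)\to1$, so the constant is $1$. Therefore $f_n\to1$ locally uniformly. Since the sequence $(\lambda_n)$ was arbitrary, the convergence is uniform in $\lambda\in K$.
\end{proof}

\subsection{The coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $k$ varies, $\lambda$ stays in a compact interval $K$ that depends only on $\eps$. Cauchy's formula on the circle $|t|=\lambda n$ gives
\begin{equation}\label{eq:cauchy}
\frac{c_{n,k}(\lambda n)^k}{M_n(\lambda)}=\frac1{2\pi n}\int_{-\pi n}^{\pi n}\frac{H_n(\lambda ne^{\ii x/n})}{M_n(\lambda)}\,e^{-\ii kx/n}\,\dd x .
\end{equation}
By Theorem~\ref{thm:circle}, the integrand is bounded by $Ce^{-cx^2}$.

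For bounded $x$, the number $\lambda ne^{\ii x/n}-\lambda n$ is bounded. Theorem~\ref{thm:local} therefore allows us to replace $H_n(\lambda ne^{\ii x/n})$ by $M_n(\lambda e^{\ii x/n})$, up to a factor $1+o(1)$. Put
\[
B=\frac{\lambda A'(\lambda)}{A(\lambda)}=\frac{1+2\lambda}{1+\lambda}.
\]
Expanding \eqref{eq:M} and using $n^2\lambda g'(\lambda)=k$, we find
\[
\log\frac{M_n(\lambda e^{\ii x/n})}{M_n(\lambda)}=\frac{\ii kx}n-\frac{v(\lambda)}2x^2-\ii Bx+o(1).
\]
Thus the integral in \eqref{eq:cauchy} equals
\[
\int_{\RR}e^{-v(\lambda)x^2/2-\ii Bx}\,\dd x+o(1)=\sqrt{\frac{2\pi}{v(\lambda)}}\,\exp\Bigl(-\frac{B^2}{2v(\lambda)}\Bigr)+o(1),
\]
uniformly in $k$. The main term is bounded below by a positive constant for $\lambda\in K$. This proves \eqref{eq:main} and the positivity of $c_{n,k}$.

For each $\eps>0$ and all large $n$, at most $2\eps n^2+2$ indices $0\le k\le d$ lie outside the range just treated. The last assertion of the theorem follows.
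\end{proof}

\section{By-products}\label{sec:by}

Conjecture~\ref{conj} predicts that $H_n$ has no positive real zero. Since $M_n$ does not vanish, Theorem~\ref{thm:local} gives the following statement at arguments of order $n$.

\begin{corollary}
Fix $K$ and $T>0$. For all large $n$, the polynomial $H_n$ has no zero $t$ with $\Re t/n\in K$ and $|\Im t|\le T$.
\end{corollary}

We can also bound the total effect of any negative coefficients that may remain.

\begin{corollary}
There is $c>0$, depending only on $K$, such that for all large $n$ and all real $t$ with $t/n\in K$,
\[
\sum_{k:\,c_{n,k}<0}|c_{n,k}|\,t^k\le e^{-cn^2}H_n(t).
\]
\end{corollary}

\begin{proof}
Put $\lambda=t/n$. Since $0<\lambda g'(\lambda)<1$, we have
\[
g(\lambda/2)<g(\lambda)\qquad\text{and}\qquad g(2\lambda)-\log2<g(\lambda).
\]
By compactness, we may choose $\eps>0$ and $c_1>0$ such that, throughout $K$,
\[
g(\lambda/2)+\eps\log2\le g(\lambda)-c_1,\qquad g(2\lambda)-(1-\eps)\log2\le g(\lambda)-c_1 .
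\]
For large $n$, Theorem~\ref{thm:main} shows that a negative coefficient has $k<\eps n^2$ or $k>(1-\eps)n^2$. Apply Cauchy's estimate and Theorem~\ref{thm:circle} on the circle of radius $t/2$ in the first case, and on the circle of radius $2t$ in the second. In both cases,
\[
|c_{n,k}|\,t^k\le\exp\bigl(n^2(g(\lambda)-c_1)\bigr).
\]
There are at most $n^2$ such terms. By Theorem~\ref{thm:local}, we have $H_n(t)\ge n^{-Cn}e^{n^2g(\lambda)}$. The corollary follows with $c=c_1/2$.
\end{proof}

\end{document}
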